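\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\veps}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\lr}{\lrcorner}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bed}{\boldsymbol{d}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

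\begin{document}

\title{ADM-like Hamiltonian formulation of teleparallel gravity with variable
gravitational and Nieh--Yan couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the ADM-like Hamiltonian formulation of the Teleparallel Equivalent
of General Relativity to theories in which the gravitational coupling and the
coefficient of the Nieh--Yan term are arbitrary functions of $n$ scalar fields.
No gauge is fixed. Wherever the couplings have a non-zero spatial gradient and
an explicit determinant does not vanish, we obtain all constraints and their
classes. There are $n+4$ degrees of freedom, so Nieh--Yan teleparallel gravity
and teleparallel dark energy have five each. Such data exist for all
non-constant analytic couplings, and analytic data have a unique analytic
development. With one scalar field the equations are generically not
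hyperbolic.
\end{abstract}

\section{Introduction}

The Teleparallel Equivalent of General Relativity (TEGR) describes gravity by a
cotetrad field $(\bth^A)$, $A=0,1,2,3$, with the Lagrangian
\begin{equation}
L_0=-\tfrac12(\bed\bth^A\we\bth_B)\we\star(\bed\bth^B\we\bth_A)
+\tfrac14(\bed\bth^A\we\bth_A)\we\star(\bed\bth^B\we\bth_B).
\end{equation}
Its canonical structure is well understood \cite{bn00,mr}. The formulation of
Oko{\l}\'ow \cite{ok1,ok2} has four useful properties:
\begin{enumerate}
\item no gauge is fixed;
\item the configuration variable is the pull-back of the cotetrad to a spatial
slice;
\item all constraints are known, together with their classes and their algebra;
\item the lapse and the shift are Lagrange multipliers.
\end{enumerate}
The constraints of TEGR are all first class. This reflects the fact that a
local Lorentz transformation changes $L_0$ only by an exact form, as it does the
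Nieh--Yan form $\bed\bth^A\we\bed\bth_A$ \cite{ny}. The symmetry is lost once
the coefficients of these forms vary from point to point. Our aim is a
formulation with properties 1--4 for the action
\begin{equation}
\mathcal S=\int F(\phi)L_0+\tfrac12G(\phi)\,\bed\bth^A\we\bed\bth_A
-\tfrac12h_{IJ}(\phi)\,\bed\phi^I\we\star\bed\phi^J-\mathcal V(\phi)\,\beps .
\label{act}
\end{equation}
Here $\phi=(\phi^I)$ are $n$ real scalar fields and $\beps$ is the volume form.
The functions $F>0$, $G$ and $\mathcal V$ are arbitrary, and $(h_{IJ})$ is any
invertible symmetric matrix.

The family \eqref{act} contains TEGR ($n=0$), teleparallel dark energy
\cite{geng} ($n=1$, $G=0$) and Nieh--Yan teleparallel gravity \cite{lrz} ($n=1$,
$F=1$, $G\propto\phi$; see also \cite{cks}). The modes of the last two models
have been studied by linear perturbation theory \cite{gk,lrz,lrt,lr}. In the
Nieh--Yan model the answer depends on the background. The scalar field has no
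independent dynamics on a flat Friedmann background \cite{lrz}, and recovers it
on other backgrounds \cite{lrt,lr}. The closest nonlinear results concern $f(T)$
gravity, which corresponds to $n=1$, $G=0$ and $h=0$, and has five degrees of
freedom \cite{lmm,bn,hu}. We know of no earlier nonlinear constraint analysis
with a non-constant $G$, or with a non-constant $F$ and an invertible $h$.

We combine the couplings into one complex function
\[
\tau:=F+iG ,
\]
and describe the cotetrad on a slice by a complex orthonormal triad. The Dirac
procedure can then be carried out in closed form. It gives $n+4$ degrees of
freedom on an explicitly described set of regular data (Theorem~\ref{T1}). It
also gives six degrees of freedom for Lagrangians that are nonlinear functions
of the two torsion invariants in \eqref{act} (Proposition~\ref{P}). We prove
that regular data exist and can be evolved (Theorem~\ref{T2}), and that for
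$n=1$ the equations generically have complex characteristics
(Theorem~\ref{T3}).

Section~\ref{pre} fixes the notation. Section~\ref{res} states the results and
compares them with earlier work. All derivations are collected in
Section~\ref{der}.

\section{Preliminaries}\label{pre}

The metric $g=\eta_{AB}\bth^A\ot\bth^B$ has signature $(-,+,+,+)$, and
$\beps=\bth^0\we\bth^1\we\bth^2\we\bth^3$. The indices $a,b,c,\dots$ run over
$1,2,3$ and are summed whatever their position. The dot and cross products on
$\C^3$ are complex \emph{bilinear}.

\subsection{Self-dual form of the action}

Let $\bom^A{}_B$ be the Levi-Civita connection,
$\bed\bth^A+\bom^A{}_B\we\bth^B=0$. The self-dual two-forms \cite{pleb} and the
self-dual connection are
\begin{equation}
\bs^a=\tfrac12\veps_{abc}\bth^b\we\bth^c-i\,\bth^0\we\bth^a,\qquad
\bA^a=-\tfrac12\veps_{abc}\bom^b{}_c+i\,\bom^0{}_a .
\end{equation}
They satisfy $\bed\bs^a+\veps_{abc}\bA^b\we\bs^c=0$. The curvature is
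$\bR^a=\bed\bA^a+\frac12\veps_{abc}\bA^b\we\bA^c$. The proper orthochronous
Lorentz group acts on these forms as $SO(3,\C)$. Infinitesimally,
\begin{equation}
\delta\bs=-\lambda\times\bs,\qquad\delta\bA=\bed\lambda-\lambda\times\bA,
\qquad\lambda\in\C^3.
\label{lor}
\end{equation}
We use the known chiral form of the teleparallel Lagrangian \cite{mielke,chee},
\begin{equation}
L_+:=\tfrac i2\veps_{abc}\,\bs^a\we\bA^b\we\bA^c
=L_0-\tfrac i2\,\bed\bth^A\we\bed\bth_A .
\label{chiral}
\end{equation}
Its normalization can be checked from \eqref{Ldec} below. The first two terms of
\eqref{act} are therefore $\re(\tau L_+)$.

\subsection{$3+1$ decomposition}

Let the spacetime be $\R\times\Sigma$, with $\Sigma$ closed and the slices
spatial. We denote the lapse by $N>0$, the shift by $\vec N$ and the unit normal
by $u$, and put $\nu=N\bed t$. On a slice, $q$, $\eps$, $\nabla$, $R$ and $d$
are the metric, volume form, covariant derivative, scalar curvature and exterior
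derivative. Forms on a slice are extended to the spacetime so that they vanish
on $u$. We write
\[
\dot q_{ij}-\LL_{\vec N}q_{ij}=2NK_{ij},\qquad
\varpi_{ij}=K_{ij}-Kq_{ij},\qquad v^I=u(\phi^I),
\]
where $K=q^{ij}K_{ij}$. Further, $\tau_I=\partial\tau/\partial\phi^I$ and
$\tau_u=\tau_Iv^I$.

Every oriented and time-oriented cotetrad is a local Lorentz transform of one
with $\bth^0=\nu$. Hence
\begin{equation}
\bs^a=\sigma^a-i\,\nu\we e^a,\qquad\sigma^a:=\tfrac12\veps_{abc}e^b\we e^c ,
\label{sdec}
\end{equation}
where $(e^a)$ is a \emph{complex} cotriad with $e^a\ot e^a=q$ and
$e^1\we e^2\we e^3=\eps$. Since the Lorentz group is isomorphic to $SO(3,\C)$,
the relation between the pull-back $\theta^A$ of $\bth^A$ and $e^a$ is a
pointwise bijection. Both have twelve real components, so no gauge has been
fixed.

Let $(e_a)$ be the dual triad. We identify a triple $(\lambda_a)$ with the
complex vector $\lambda_ae_a$ and with the one-form $\lambda_ae^a$. Complex
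conjugation of tensors acts on their coordinate components. Put
\begin{equation}
de^a=C_{ab}\sigma^b,\qquad d\sigma^a=D_a\eps,\qquad\mu_a=e_a(\tau),\qquad
\rho=\mu\cdot D .
\end{equation}
Thus $\mu=\nabla\tau$. If $\Gamma^a=\Gamma_{ab}e^b$ is the connection of the
triad, $de^a+\veps_{abc}\Gamma^b\we e^c=0$, then
\[
C_{ab}=\Gamma_{ba}-\Gamma_{cc}\delta_{ab},\qquad
D_a=\veps_{abc}C_{bc}=-\veps_{abc}\Gamma_{bc}.
\]
Define $K^a=K_{ab}e^b$, and define $\Omega\in\C^3$ by
$\dot e^a-\LL_{\vec N}e^a=NK^a-(\Omega\times e)^a$. Then
\begin{equation}
\bA^a=\Gamma^a+iK^a+\big(\Omega_a+i\,e_a(N)\big)\bed t .
\label{Adec}
\end{equation}
For $\bth^0=\nu$ this is the Gauss decomposition of $\bom$. It holds in general
because both sides transform as $SO(3,\C)$ connections.

\subsection{Three auxiliary vector fields}

Define complex vector fields $\bW_a$ by $\bW_a\lr\beps=\bed\tau\we\bs^a$. By
\eqref{sdec},
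\begin{equation}
\bW_a=\mu_au+\vec W_a,\qquad\vec W_a=-\tau_ue_a-i\,\mu\times e_a .
\label{W}
\end{equation}
Write $k\cdot k'=g^{-1}(k,k')$ and $k^2=k\cdot k$ for spacetime covectors.
Equation \eqref{W} gives
\begin{equation}
k(\bW_a)\,k'(\bW_a)=(k\cdot\bed\tau)(k'\cdot\bed\tau)-(k\cdot k')(\bed\tau)^2 .
\label{WW}
\end{equation}
Also $\bW_a(\tau)=0$. So if $(\bed\tau)^2\neq0$, the kernel of the map
$k\mapsto(k(\bW_a))$ is exactly $\C\,\bed\tau$.

Finally, define $E_a$ by $\bed\tau\we\bed\bs^a=E_a\beps$. Then
$E_a=\veps_{abc}\bA^b(\bW_c)$, and \eqref{Adec} and \eqref{W} give
\begin{equation}
NE=(\Omega+i\nabla N)\times\mu+NZ,\qquad
Z_a:=\tau_uD_a+(\varpi_{ab}-iC_{ab})\mu_b .
\label{E}
\end{equation}

\section{Hamiltonian description}\label{res}

\subsection{Hamiltonian and constraints}

Let $Q$ be the space of fields $(\theta^A,\phi^I)$, or equivalently
$(e^a,\phi^I)$, on $\Sigma$. The phase space is $T^*Q$. For $n=0$ it is the
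time-oriented part of the phase space of \cite{ok1}. A tangent vector to $Q$ is
uniquely a sum $Y_{\gamma,\varphi}+X_\lambda$, where
\[
Y_{\gamma,\varphi}:\ \ \delta e^a=\gamma_{ab}e^b,\ \ \delta\phi^I=\varphi^I;
\qquad
X_\lambda:\ \ \delta e=-\lambda\times e,\ \ \delta\phi^I=0 .
\]
Here $\gamma_{ij}$ is a real symmetric tensor field and $\lambda:\Sigma\to\C^3$.
Let $p(X)$ be the canonical momentum evaluated on a vector $X$, and put
\begin{equation}
\Pi(X):=p(X)-\mathcal A(X),\qquad
\mathcal A(X):=\im\int_\Sigma\tau\,\delta_Xe^a\we de^a .
\label{Pi}
\end{equation}
We introduce momentum variables $K_{ij}$, $v^I$ and $J$ by
\begin{equation}
\Pi(Y_{\gamma,\varphi})=\int_\Sigma\big(F\varpi^{ij}\gamma_{ij}
+h_{IJ}v^I\varphi^J\big)\eps,\qquad J(\lambda):=\Pi(X_\lambda).
\label{mom}
\end{equation}
The Legendre transformation identifies these $K_{ij}$ and $v^I$ with the
velocities of the same names. It gives six real \emph{primary constraints},
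$J=0$. The Hamiltonian is
\begin{equation}
H=S(N)+V(\vec N)+J(\Omega),
\label{H}
\end{equation}
with the \emph{scalar} and \emph{vector} constraints
\begin{align}
S(N)&=\int_\Sigma N\Big[\frac F2\big(K_{ij}K^{ij}-K^2-R\big)+\re\rho
\nonumber\\
&\hspace{6em}+\frac12h_{IJ}\big(v^Iv^J+\nabla\phi^I\cdot\nabla\phi^J\big)
+\mathcal V\Big]\eps,\label{S}\\
V(\vec N)&=p(\LL_{\vec N}).\label{V}
\end{align}
In \eqref{V}, $\LL_{\vec N}$ stands for the vector
$(\LL_{\vec N}e^a,\LL_{\vec N}\phi^I)$. There is one more \emph{secondary
constraint}, which is complex:
\begin{equation}
\chi:=\mu\cdot Z=\tau_u\rho+(\varpi_{ab}-iC_{ab})\mu_a\mu_b=0 .
\label{chi}
\end{equation}

\subsection{Constraint algebra}

Let $m=N\nabla M-M\nabla N$, and let $X_{\lambda_m}$ be the $X$-part of $\LL_m$,
so that $\lambda_{m\,a}=\frac12\veps_{abc}(\LL_me^b)(e_c)$. The following
brackets hold on the whole phase space:
\begin{align}
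\{J(\lambda),J(\lambda')\}&=-J(\lambda\times\lambda')
-\im\int_\Sigma\mu\cdot(\lambda\times\lambda')\,\eps,\label{JJ}\\
\{S(N),J(\lambda)\}&=\im\int_\Sigma\lambda\cdot(NZ+i\nabla N\times\mu)\,\eps,
\label{SJ}\\
\{S(N),S(M)\}&=V(m)-J(\lambda_m)+\re\int_\Sigma m\cdot Z\,\eps .\label{SS}
\end{align}
The vector constraint generates spatial diffeomorphisms. Its bracket with a
smeared constraint replaces the smearing field by its Lie derivative. For a
complex function $\zeta$ we have, on the surface $J=0$,
\begin{equation}
\{\chi,J(\zeta\mu)\}=-\alpha\zeta+i\beta\bar\zeta .
\label{chiJ}
\end{equation}
No derivative of $\zeta$ appears. The coefficients are
\begin{align}
\alpha&=\NN+\tfrac i2\,\rho^2h^{IJ}\tau_I\tau_J,\qquad
\beta=\tfrac12|\rho|^2h^{IJ}\tau_I\bar\tau_J+\frac2F\,|\nabla F\times\nabla G|^2,
\label{ab}\\
\NN&=\veps_{abc}\,\mu_a\vec W_b(\mu_c)\nonumber\\
&=\tau_uC_{ab}\mu_a\mu_b+i\mu^2\rho
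-i(\mu^2q^{ij}-\mu^i\mu^j)\nabla_i\nabla_j\tau ,\label{N}
\end{align}
where $\mu^2=\mu\cdot\mu$, and $\beta$ is real. We call data \emph{regular} at a
point if
\begin{equation}
\mu\neq0\qquad\text{and}\qquad\Delta:=|\alpha|^2-\beta^2\neq0 .
\label{reg}
\end{equation}
These conditions are pointwise. Statements about regular data refer to an open
subset of $\Sigma$ on which \eqref{reg} holds, with smearing fields supported in
that subset.

\begin{theorem}\label{T1}
For regular data the following hold.
\begin{enumerate}
\item The constraints $J$, $\chi$, $S$ and $V$ form a complete set. Their
preservation fixes $\Omega$ to be a local expression $\Omega_N$, linear in $N$.
\item The eight real constraints $J$, $\chi$ are second class. The inverse of
their bracket matrix is a differential operator, so the Dirac bracket is local.
\item The constraints $S^*(N):=S(N)+J(\Omega_N)$ and $V$ are first class. On the
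surface $J=\chi=0$,
\begin{equation}
\begin{gathered}
\{S^*(N),S^*(M)\}=V(m),\qquad\{V(\vec M),S^*(N)\}=S^*(\LL_{\vec M}N),\\
\{V(\vec M),V(\vec M')\}=V([\vec M,\vec M']).
\end{gathered}
\label{dirac}
\end{equation}
\end{enumerate}
Hence the theory has $(12+n)-4-4=n+4$ degrees of freedom per point.
\end{theorem}

The same brackets settle a class of theories of the cotetrad alone. Write
$L_0=\mathsf T\beps$ and $\frac12\bed\bth^A\we\bed\bth_A=\mathsf P\beps$. Let
$f(\mathsf T,\mathsf P)$ have an invertible Hessian and $f_{\mathsf T}>0$. The
Lagrangian $f\beps$ is locally equivalent to \eqref{act} with $n=2$,
$\phi=(F,G)$, $h=0$ and $\mathcal V$ the Legendre transform of $f$.

\begin{proposition}\label{P}
Where $\rho\neq0$, the theory $f(\mathsf T,\mathsf P)$ has eight primary
constraints, all second class. Its only secondary constraints are the scalar and
vector ones, which can be chosen to satisfy \eqref{dirac}. It has six degrees of
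freedom per point.
\end{proposition}

\subsection{Initial value problem}

We return to invertible $h$, and assume in this subsection that $F$, $G$, $h$
and $\mathcal V$ are real analytic.

\begin{theorem}\label{T2}
If $\tau$ is not constant, there are regular analytic local solutions of all the
constraints. Near any of its points, every such solution is the Cauchy data of
an analytic solution of the field equations. This analytic solution is locally
unique up to diffeomorphisms.
\end{theorem}

To discuss hyperbolicity, write the cotetrad as a local Lorentz transform, by
$O\in SO(3,\C)$, of a reference cotetrad built algebraically from $g$. The field
equations include $E_a=0$, and hence imply
\[
\II:=\bW_a(E_a)=0 .
\]
We show in Section~\ref{sec-ex} that the field equations and $\II$ contain at
most second derivatives of $g$ and $\phi$, and at most first derivatives of $O$.
We take the principal symbol of this system with respect to these highest
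derivatives.

Call a complex covector \emph{characteristic} if the symbol has a null vector
with a non-zero $O$-component. Null vectors that come from diffeomorphisms have
no such component, so this notion does not depend on a choice of gauge. For
hyperbolicity in a real direction $k_0$ it is necessary that $sk_0+k_1$ is never
characteristic when $k_1$ is real and $s\notin\R$.

The function $\NN$ in \eqref{N} is the value at $k=\nu$ of the complex quadratic
form
\begin{equation}
\NN(k):=\tfrac12\veps_{abc}\,k(\bW_a)\,k([\bW_b,\bW_c]).
\label{Nk}
\end{equation}

\begin{theorem}\label{T3}
Let $n=1$. Consider a point of a solution at which
\begin{equation}
(\bed\tau)^2\neq0\quad\text{and}\quad
\re\NN(\cdot),\ \im\NN(\cdot)\ \text{are linearly independent.}
\label{gen}
\end{equation}
Let $k_0$ be any timelike covector at this point. Then either the slices
orthogonal to $k_0$ are not regular there, or $sk_0+k_1$ is characteristic for
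some real $k_1$ and some $s\notin\R$. For every non-constant $\tau$, the open
condition \eqref{gen} holds on some of the developments given by
Theorem~\ref{T2}.
\end{theorem}

The conditions \eqref{reg} and \eqref{gen} are generic in the following sense.
At a point with $\chi=0$, $\mu\neq0$ and $(\bed\tau)^2\neq0$, the proofs achieve
them by an arbitrarily small change of $\nabla\nabla\phi$ and of the first
derivatives of $e^a$. The constraints can then be solved near that point without
undoing the change.

\subsection{Discussion}

\subsubsection{Constant couplings}

If $\tau$ is constant, then $\mu=Z=0$. Equations \eqref{JJ}--\eqref{SS} reduce
to the first class algebra of tetrad gravity \cite{henn,fb}, and there are $n+2$
degrees of freedom. We claim no novelty for this case. By Theorems~\ref{T1}
and~\ref{T2}, every other analytic member of the family has data with two more
degrees of freedom.

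For $\tau=1$, the boost and rotation constraints of \cite{ok1}, smeared with
one-forms $\mathsf a$ and $\mathsf b$, add up to $J(\lambda)$ with
$\lambda_a=(\mathsf b-i\mathsf a)(e_a)$. Indeed, both expressions are affine in
the momenta, vanish on the image of the Legendre transformation, and generate
the same variation of $\theta^A$. The non-standard Lorentz transformations found
in \cite{ok1} are thus the standard ones with field-dependent parameters.

\subsubsection{Comparison with $f(T)$ gravity}

In $f(T)$ gravity the momentum of the auxiliary scalar is a seventh primary
constraint. The seven primary constraints have a bracket of rank six and produce
one real secondary constraint \cite{lmm,bn,hu}. For invertible $h$ the chain is
different: the rank is four, and there are two secondary constraints besides $S$
and $V$.

The gradient term in \eqref{JJ} is known for $G=0$ \cite{bn}. Hu et al.\
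\cite{hu} give general criteria under which the last bracket of a chain contains
no derivatives of the multiplier. Here we compute that bracket in closed form,
for both couplings and any number of scalars. Characteristics of $f(T)$ gravity
were studied in \cite{ong}. Theorem~\ref{T3} depends on the kinetic term of
$\phi$ and makes no statement about that theory.

\subsubsection{Irregular data}

We do not classify data that violate \eqref{reg}. Such points can be
unavoidable, since a single real scalar on a closed $\Sigma$ has critical
points. Our count is therefore local.

Let $n=1$. On a flat Friedmann background with the diagonal cotetrad, the fields
$\bW_a$ commute. Hence $\NN(k)\equiv0$, and by \eqref{Dk} below this background
is irregular on \emph{every} spatial slice. This is why the linear counts of
\cite{gk,lrz} need not agree with Theorem~\ref{T1}.

Level sets of $\phi$ are irregular as well. Theorem~\ref{T3} does not exclude a
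well-posed problem of mixed elliptic and hyperbolic type on them. Also, that
theorem concerns the principal symbol. We do not prove a nonlinear
ill-posedness theorem.

\section{Derivation of the results}\label{der}

\subsection{$3+1$ decomposition of the action}

Substituting \eqref{sdec} and \eqref{Adec} into \eqref{chiral} gives
\begin{multline}
L_+=\bed t\we\Big\{\frac N2\big(K_{ij}K^{ij}-K^2\big)
+\frac N2\big(\Gamma_{aa}\Gamma_{bb}-\Gamma_{ab}\Gamma_{ba}\big)\\
+D\cdot\nabla N-i\big(NK_{ab}C_{ab}+\Omega\cdot D\big)\Big\}\eps .
\label{Ldec}
\end{multline}
By the definition of $\Omega$,
\[
(NK_{ab}C_{ab}+\Omega\cdot D)\,\eps=(\dot e^a-\LL_{\vec N}e^a)\we de^a .
\]
The identity
$e^a\we(d\Gamma^a+\frac12\veps_{abc}\Gamma^b\we\Gamma^c)=-\frac12R\,\eps$ gives
\[
\tfrac12(\Gamma_{aa}\Gamma_{bb}-\Gamma_{ab}\Gamma_{ba})=\tfrac12R+\nabla\cdot D .
\]
So the second and third terms in \eqref{Ldec} add up to
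$\frac12NR+\nabla\cdot(ND)$. We multiply by $\tau$, take the real part and
integrate by parts on $\Sigma$. With $z=(e^a,\phi^I)$, the Lagrangian becomes
\begin{equation}
L=S^{\rm kin}(N)-S^{\rm pot}(N)+\mathcal A(\dot z-\LL_{\vec N}z).
\label{Lag}
\end{equation}
Here $S^{\rm kin}$ consists of the terms of \eqref{S} that are quadratic in $K$
and $v$, and $S^{\rm pot}$ of the remaining terms.

\subsection{Legendre transformation}

We have $\dot z-\LL_{\vec N}z=Y_{NK,Nv}+X_\Omega$. The velocity $\Omega$ enters
\eqref{Lag} only through the linear term $\mathcal A$. Differentiating with
respect to $\dot z$ gives the first relation in \eqref{mom} together with $J=0$.
Since $F\neq0$ and $h$ is invertible, $K$ and $v$ are recovered from the momenta,
so there is no other primary constraint. Finally,
$p(\dot z)-L=S(N)+V(\vec N)$, which yields \eqref{H}.

\subsection{Poisson brackets}

For vector fields $X,X'$ on $Q$, the canonical brackets imply
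\begin{equation}
\{\Pi(X),\Pi(X')\}=-\Pi([X,X'])+\FF(X,X'),
\label{PP}
\end{equation}
where $\FF$ is the exterior derivative of $\mathcal A$ on $Q$. Write
$\delta,\delta'$ for the variations along $X,X'$. One integration by parts gives
\begin{equation}
\FF(X,X')=\im\int_\Sigma(\delta\tau\,\delta'e^a-\delta'\tau\,\delta e^a)\we de^a
-d\tau\we\delta e^a\we\delta'e^a .
\label{F}
\end{equation}
This expression contains no derivatives of $X$ or $X'$. In particular,
\begin{align}
\FF(X_\lambda,X_{\lambda'})&=-\im\int_\Sigma\mu\cdot(\lambda\times\lambda')\,\eps,
\label{FXX}\\
\FF(Y_{\gamma,\varphi},X_\lambda)&=\im\int_\Sigma\big[\tau_I\varphi^I\lambda\cdot D
+(\gamma_{ab}-\gamma_{cc}\delta_{ab})\mu_a\lambda_b\big]\eps .\label{FYX}
\end{align}
For fixed $\gamma_{ij}$, $\varphi^I$ and $\lambda_a$ we have
$[X_\lambda,X_{\lambda'}]=X_{\lambda\times\lambda'}$ and
$[Y_{\gamma,\varphi},X_\lambda]=0$. This proves \eqref{JJ}. Since $J$ commutes
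with $q$ and $\phi$, comparing \eqref{FYX} with \eqref{mom} also gives
\begin{equation}
\{K_{ij},J(\lambda)\}=\frac1F\im\big(\mu_{(i}\lambda_{j)}\big),\qquad
\{v^I,J(\lambda)\}=h^{IJ}\im(\tau_J\,\lambda\cdot D).
\label{KJ}
\end{equation}

\begin{proof}[Proof of \eqref{SJ}]
By \eqref{FYX}, the kinetic part contributes
\[
\FF(Y_{NK,Nv},X_\lambda)=\im\int_\Sigma N\lambda\cdot(\tau_uD+\varpi\mu)\,\eps .
\]
In $S^{\rm pot}$ only $\rho$ varies along $X_\lambda$, and
$\delta\rho\,\eps=d\tau\we d\lambda_a\we e^a$. After an integration by parts its
contribution is $\re\int\lambda\cdot(\nabla N\times\mu-NC\mu)\,\eps$. Since
$\re x=\im(ix)$, the sum is \eqref{SJ}.
\end{proof}

\begin{proof}[Proof of \eqref{SS}]
By \eqref{PP} and \eqref{F}, the bracket $\{S^{\rm kin}(N),S^{\rm kin}(M)\}$
depends on the lapses only through the product $NM$. Being antisymmetric, it
vanishes. Hence
\[
\{S(N),S(M)\}=Y_{MK,Mv}\,S^{\rm pot}(N)-(N\leftrightarrow M),
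\]
and terms without derivatives of $M$ cancel. Along $Y_{MK,Mv}$ we have, up to
such terms,
\[
\delta R=2\nabla^i\nabla^j(M\varpi_{ij}),\qquad\delta\mu=\tau_u\nabla M,\qquad
\delta D=-\varpi\nabla M .
\]
The curvature term then contributes
$\int m^i[-\nabla^j(F\varpi_{ij})+2\varpi_{ij}\nabla^jF]\,\eps$. The term
$\re\rho$ contributes $\re\int m\cdot(\tau_uD-\varpi\mu)\,\eps$. Adding the
gradient term of $\phi$ and using $\re\mu=\nabla F$, we obtain
\[
\{S(N),S(M)\}=\int_\Sigma\Big\{m^i\big[h_{IJ}v^I\partial_i\phi^J
-\nabla^j(F\varpi_{ij})\big]+\re\big[m\cdot(\tau_uD+\varpi\mu)\big]\Big\}\eps .
\]
On the other hand, $(m\lr de^a)\we de^a=0$ in three dimensions, so
$\mathcal A(\LL_m)=-\im\int m_a\,d\tau\we de^a$. Therefore
\begin{equation}
V(m)=J(\lambda_m)+\int_\Sigma\Big\{m^i\big[h_{IJ}v^I\partial_i\phi^J
-\nabla^j(F\varpi_{ij})\big]-\im(m_aC_{ab}\mu_b)\Big\}\eps .
\label{Vexp}
\end{equation}
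Subtracting the last two formulae gives \eqref{SS}.
\end{proof}

\begin{proof}[Proof of \eqref{chiJ}]
By \eqref{E}, $\chi=\mu\cdot E=\veps_{abc}\mu_a\bA^b(\bW_c)$. First keep
$K_{ij}$ and $v^I$ fixed. Only the inhomogeneous term in \eqref{lor} changes this
invariant expression, so
\begin{equation}
\delta\chi=\veps_{abc}\,\mu_a\vec W_c(\lambda_b).
\label{dchi}
\end{equation}
For $\lambda=\zeta\mu$ the derivative of $\zeta$ drops out, and
$\delta\chi=-\zeta\NN$. The second form of $\NN$ in \eqref{N} follows from
\eqref{W} and the identities
\[
\veps_{abc}e_b(\mu_c)=-C_{ba}\mu_b,\qquad e_a(\mu_a)=\nabla^2\tau-\rho .
\]
The first of these is $dd\tau=0$.

Next, the variations \eqref{KJ} of $v$ and $K$ add to $\delta\chi$ the terms
\[
\rho\,\tau_Ih^{IJ}\im(\tau_J\rho\,\zeta)
+\frac1F\,\mu^i\mu^j\im\big[\zeta(\mu_i\mu_j-\mu^2q_{ij})\big].
\]
Write $\im x=(x-\bar x)/2i$. In the last term the coefficient of $\zeta$
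vanishes. The coefficient of $\bar\zeta$ is found from
$(\mu\cdot\bar\mu)^2-|\mu^2|^2=4|\nabla F\times\nabla G|^2$. The result is
\eqref{chiJ} with \eqref{ab}.
\end{proof}

\subsection{The Dirac procedure}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{JJ}, \eqref{SJ} and \eqref{E}, on $J=0$ we have
\[
\{H,J(\lambda)\}=\im\int_\Sigma N\lambda\cdot E\,\eps .
\]
So $J$ is preserved if and only if $E=0$. For $\mu\neq0$, the map
$\Omega\mapsto\Omega\times\mu$ has kernel $\C\mu$ and image
$\{x:\mu\cdot x=0\}$. This remains true when $\mu^2=0$. Put
$\ell=\bar\mu/(\mu\cdot\bar\mu)$, so that $\ell\cdot\mu=1$, and let
\begin{equation}
\Omega=-i\nabla N-N\,\ell\times Z+\zeta\mu .
\label{Om}
\end{equation}
Then $E=\chi\ell$. Thus $E=0$ holds exactly when $\chi=0$ and $\Omega$ has the
form \eqref{Om} for some $\zeta$.

By \eqref{chiJ}, preservation of $\chi$ is a pointwise real-linear equation for
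$\zeta$ with determinant $\Delta$. It has a unique solution, which defines
$\Omega_N$. By construction, $S^*(N)$ commutes with $J$ and $\chi$ on the surface
$J=\chi=0$. So does $V$.

On that surface we therefore have
\[
\{S^*(N),S^*(M)\}=\{S(N),S(M)\}-\{J(\Omega_N),J(\Omega_M)\}.
\]
There $\mu\times(\ell\times Z)=-Z$, so \eqref{Om} gives
\begin{equation}
\mu\cdot(\Omega_N\times\Omega_M)=-i\,m\cdot Z-\mu\cdot(\nabla N\times\nabla M).
\label{OO}
\end{equation}
The last term contributes $\int d\tau\we dN\we dM=0$. By \eqref{JJ}, the first
term cancels the integral in \eqref{SS}. Hence $\{S^*(N),S^*(M)\}=V(m)$. The
other brackets in \eqref{dirac} follow from spatial covariance. The Hamiltonian
$S^*(N)+V(\vec N)$ thus preserves every constraint, which proves statements 1
and 3.

For statement 2, split $J$ into the part with $\lambda=\zeta\mu$ and the part
with $\ell\cdot\lambda=0$. Order the constraints as these two parts followed by
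$\chi$. On the constraint surface the bracket matrix is
\[
\begin{pmatrix}0&0&M_1\\0&M_2&*\\-M_1^T&*&*\end{pmatrix},
\]
where the stars denote differential operators. The blocks $M_1$ and $M_2$ are
multiplication operators. The first is invertible because $\Delta\neq0$. The
second is invertible because the form $\im[\mu\cdot(\lambda\times\lambda')]$ has
kernel $\C\mu$. Solving row by row inverts the matrix by differential operators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
For $h=0$ the functions $\Pi(Y_{0,\varphi})$ are two more primary constraints.
Write $\psi=\tau_I\varphi^I\in\C$. By \eqref{FXX} and \eqref{FYX}, the brackets
of the eight primary constraints are given by the imaginary part of the complex
two-form
\[
\psi\,\lambda'\cdot D-\psi'\,\lambda\cdot D-\mu\cdot(\lambda\times\lambda')
\]
on $\C^4$. A null vector satisfies $\lambda\cdot D=0$ and
$\psi D=\mu\times\lambda$. For $\rho\neq0$ this forces $\psi=0$ and then
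$\lambda=0$. So the eight constraints are second class, and their multipliers
$X_N=(\psi_N,\Omega_N)$ are fixed.

Equations \eqref{SJ} and \eqref{SS} now hold with $Z$ replaced by
$Z_0=(\varpi-iC)\mu$, the latter up to primary constraints. Put
$\tau_u:=-\mu\cdot Z_0/\rho$ and $Z:=Z_0+\tau_uD$. Preservation of $J$ gives
$\psi_N=N\tau_u$ and \eqref{Om}.

In the equation for the preservation of $\Pi(Y_{0,\varphi})$, the gradient of
$N$ appears twice. The variation of $\re\rho$ gives
$-\re(\psi\,D\cdot\nabla N)$. The term $-i\nabla N$ in $\Omega_N$ gives the
opposite amount. Hence $\zeta$ is proportional to $N$. Using \eqref{OO} we then
find
\[
\FF(X_N,X_M)=\re\int_\Sigma m\cdot(Z-\tau_uD)\,\eps=\re\int_\Sigma m\cdot Z_0\,\eps .
\]
So $S^*(N)=S(N)+\Pi(X_N)$ satisfies \eqref{dirac}, as in the previous proof. The
count is $14-4-4=6$.
\end{proof}

\subsection{Existence of solutions}\label{sec-ex}

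\begin{lemma}\label{L}
Let $(e,\phi,K,v)$ be analytic near $x\in\Sigma$, with $\chi=0$, $\mu\neq0$ and
$(\bed\tau)^2=\mu^2-\tau_u^2\neq0$ at $x$. Then near $x$ there is an analytic
solution of all the constraints with the same $\phi$ and $v$, the same $K(x)$,
and the same $1$-jet of $e$ at $x$.
\end{lemma}

\begin{proof}
Choose coordinates centred at $x$ with $dx^3\we d\tau\neq0$. By the remark after
\eqref{WW}, the triples $(\mu_a)$ and $(\vec W_a(x^3))$ are linearly
independent. So there is $w\in\C^3$ with
$\veps_{abc}\mu_aw_b\vec W_c(x^3)\neq0$ at $x$.

Set $J=0$ and replace $e$ by $r\exp(-\vartheta\,w\times)\,e$, with $r$ real and
$\vartheta$ complex. Take $r$, $\vartheta$ and $\varpi^{3i}$ as the unknowns. By
\eqref{dchi}, the equation $\chi=0$ can be solved for $\partial_3\vartheta$.
Then \eqref{Vexp} is solved for $\partial_3\varpi^{3i}$, and the scalar
constraint for $\partial_3^2r$. This is a Cauchy--Kovalevskaya system, of second
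order in $r$ and first order in the other unknowns.

On $x^3=0$ prescribe $r=1$, $\partial_3r=0$, $\vartheta=0$ and the original
$\varpi^{3i}$. Since the original $\chi$ vanishes at $x$, the solution has
$\partial_3\vartheta(x)=0$. So the $1$-jet of $e$ at $x$ is unchanged.
\end{proof}

The same argument without $\vartheta$ and $\chi$ produces data with $\rho\neq0$
for Proposition~\ref{P}, when $f$ is analytic.

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Regular data.} The hypotheses of Lemma~\ref{L} can be met. Take a flat
real Cartesian triad and $K=v=0$. Let a single field $\phi^I$ with
$\tau_I\neq0$ vary, with non-zero gradient.

Second derivatives of $\phi$ enter neither $\chi$ nor $\beta$. They enter
$\alpha$ only through
$-i\tau_I(\mu^2q^{ij}-\mu^i\mu^j)\nabla_i\nabla_j\phi^I$, which is not
identically zero when $\mu\neq0$. Along a suitable line in the space of these
derivatives, $\Delta$ is therefore a quadratic polynomial with positive leading
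coefficient. So an arbitrarily small change makes $\Delta(x)\neq0$. The
construction in Lemma~\ref{L} does not alter $\Delta(x)$.

\emph{Order of the equations.} We can write
$L_+=i\,\bed\bs^a\we\bA^a-\frac i2\veps_{abc}\bs^a\we\bA^b\we\bA^c$, and this
expression is stationary with respect to $\bA$. So, up to an exact form,
\[
\delta(\tau L_+)=\delta\tau\,L_+-i\,\bed\tau\we\delta\bs^a\we\bA^a
-i\tau\,\delta\bs^a\we\bR^a .
\]
Moreover, $E_a=\veps_{abc}\bA^b(\bW_c)$ gives
\[
\II=-\tfrac12\veps_{abc}\big[\bed\bA^a(\bW_b,\bW_c)+\bA^a([\bW_b,\bW_c])\big].
\]
Here $\bed\bA$ equals $\bR$ up to terms quadratic in $\bA$, and $\bR$ contains no
derivative of $O$. Hence the field equations and $\II$ contain at most second
derivatives of $g$ and $\phi$, and at most first derivatives of $O$. Second
derivatives of $g$ occur only through the curvature.

\emph{Evolution.} Put $N=1$ and $\vec N=0$. Take the Hamilton equations of
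\eqref{H} on $J=0$, with $\Omega=-\ell\times Z+\zeta\mu$. The equations for
$\dot K$ and $\dot v$ are components of the field equations, so they have the
order just found. As $E=\chi\ell$, we have
\begin{equation}
\II=\dot\chi+\ell_a\vec W_a(\chi)+\chi\,\bW_a(\ell_a).
\label{Ichi}
\end{equation}
After substitution of the Hamilton equations, $\II$ is affine in $\zeta$. Where
$\chi=0$, its linear part is \eqref{chiJ}. So near regular data the equation
$\II=0$ determines $\zeta$.

Let $U=(q,\partial_iq,\phi,\partial_i\phi,K,v,O)$. By the previous step, this
$\zeta$ is an analytic function of $U$ and $\partial_jU$. We obtain an analytic
system $\dot U=\Phi(U,\partial_jU)$. The Cauchy--Kovalevskaya theorem gives a
unique local analytic solution.

By \eqref{Ichi}, $\chi$ obeys a linear homogeneous equation with zero data.
Hence $\chi=0$, $E=0$, and the evolution is the one generated by $S^*(1)$. By
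\eqref{dirac}, $V$ is then constant in time, and the time derivative of the
scalar constraint is linear in $V$. So both stay zero, and all the field
equations hold. Conversely, any analytic solution with the given data satisfies
the same system in Gaussian normal coordinates. This proves uniqueness.
\end{proof}

\subsection{Characteristics}

\begin{proof}[Proof of Theorem~\ref{T3}]
Write $c=\tau'(\phi)$ and $h=h_{11}$. For a covector $k$ put
\[
\mu_a(k)=k(\bW_a),\qquad k\we\bed\bs^a=D_a(k)\,\beps,\qquad
\rho(k)=\mu_a(k)D_a(k).
\]
At $k=\nu$ these reduce to $\mu$, $D$ and $\rho$. A bar on a function of $k$
conjugates its coefficients only.

\emph{The determinant.} For real timelike $k$ and $\zeta\in\C$, apply the symbol
to the following amplitudes of $g$, $\phi$ and $O$:
\begin{equation}
\hat g=\frac2F\im(\zeta\,\bed\tau\ot\bed\tau),\qquad
\hat\phi=-\frac{\im(c\rho(k)\zeta)}{h\,k^2},\qquad\lambda=\zeta\mu(k).
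\label{amp}
\end{equation}
By homogeneity and covariance we may take $k=\nu$ in Gaussian normal
coordinates. The normal components of $\hat g$ do not contribute, since the
symbol of the curvature annihilates them. The remaining amplitudes shift
$\dot K_{ij}$, $\dot v$ and $\Omega$ by $\frac12\hat g_{ij}$, $\hat\phi$ and
$\zeta\mu$.

By \eqref{KJ}, this shift preserves the Hamilton equations. It also preserves
$E$. The scalar and vector constraints contain none of the shifted quantities.
So the symbol of every field equation vanishes on \eqref{amp}. Since $E$ is
unchanged on the slice, $\II$ changes by the same amount as $\dot\chi$. By
\eqref{chiJ}, this amount is $-\alpha(k)\zeta+i\beta(k)\bar\zeta$, where
\[
\alpha(k)=\NN(k)-\frac{ic^2\rho(k)^2}{2hk^2},\qquad
\beta(k)=-\frac{|c|^2\rho(k)\bar\rho(k)}{2hk^2}.
\]
These identities are rational in $k$. They extend to all complex $k$ with
$k^2\neq0$, with $\zeta$ and $\bar\zeta$ treated as independent. Such a $k$ is
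therefore characteristic if $\mu(k)\neq0$, $\bar\mu(k)\neq0$, and the function
\begin{equation}
\Delta(k)=\alpha\bar\alpha-\beta^2=\NN\bar\NN
+\frac{i}{2hk^2}\big(\bar c^2\bar\rho^2\NN-c^2\rho^2\bar\NN\big)
\label{Dk}
\end{equation}
vanishes at $k$.

\emph{Non-real roots.} If $\NN(k_0)=0$, then $\Delta(k_0)=0$, and the slices
orthogonal to $k_0$ are irregular. Suppose $\NN(k_0)\neq0$. For real $k_2$, the
product of the two roots of $s\mapsto\NN(sk_0+k_2)$ is $\NN(k_2)/\NN(k_0)$. By
\eqref{gen}, this ratio is not real for some $k_2$. For that $k_2$ there is a
root $s_0\notin\R$.

We now localize at $\bed\phi$, in the manner of \cite{abg}. The fields $\bW_a$
and their commutators annihilate $\phi$, and $D_a(\bed\phi)=E_a/c=0$. So $\NN$
and $\rho$ are invariant under $k\mapsto k+r\,\bed\phi$, $r\in\R$. Since
$(\bed\phi)^2\neq0$, equation \eqref{Dk} gives
\[
\Delta(sk_0+k_2+r\,\bed\phi)\longrightarrow(\NN\bar\NN)(sk_0+k_2)
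\qquad(r\to\infty),
\]
locally uniformly in $s$. The limit is a non-zero polynomial in $s$ that
vanishes at $s_0$. By Hurwitz's theorem, for large $r$ the left-hand side has a
non-real zero $s$ near $s_0$.

Put $k_1=k_2+r\,\bed\phi$ and $k=sk_0+k_1$. Then $k^2\neq0$ for large $r$. If
$\mu(k)$ or $\bar\mu(k)$ vanished, $k$ would be a complex multiple of
$\bed\phi$. Taking imaginary parts would make $k_0$ proportional to $\bed\phi$,
contradicting $\NN(k_0)\neq0$. So $k$ is characteristic.

\emph{Condition \eqref{gen} occurs.} Take data as in Lemma~\ref{L} that are
regular at $x$. By \eqref{Dk}, $\NN(\nu)\neq0$. Choose a function $y$ on
$\Sigma$ such that $k=dy$ is non-zero and orthogonal to $\nabla\phi$ at $x$.
Extend $y$ to be constant along the normal geodesics, and put
$\kappa_a=\bW_a(y)$. The polarization of \eqref{Nk} is
\[
\NN(\nu,k)=\tfrac12\veps_{abc}\big[\mu_a\bW_b(\kappa_c)+\kappa_a\bW_b(\mu_c)\big].
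\]
The only time derivative occurs in $\frac12(\kappa\times\mu)\cdot\dot\mu$. On a
solution $E=0$, so $\dot\mu_a=Z_a-K_{ab}\mu_b+e_a(\tau_u)$. Hence $\NN(\nu,k)$ at
$x$ depends only on the quantities that Lemma~\ref{L} preserves.

Rotate the triad by $\exp(-\zeta\mu\times)$ with $\zeta(x)=0$. The values of
$\chi$, $\rho$ and $\NN(\nu)$ at $x$ do not change. The derivative
$\vec W_b(\kappa_c)$ changes by $-\vec W_b(\zeta)(\mu\times\kappa)_c$, and $Z$
changes by $\mu\times\vec W(\zeta)$. By \eqref{WW}, $\mu\cdot\kappa=0$ and
$\kappa_b\bW_b=-(\bed\tau)^2\,\nabla y$ at $x$. So $\NN(\nu,k)$ changes by
\[
-\mu^2\kappa_b\vec W_b(\zeta)=\mu^2(\bed\tau)^2\,\nabla y\cdot\nabla\zeta .
\]
Since $\mu^2=c^2|\nabla\phi|^2\neq0$, this is an arbitrary complex number. An
arbitrarily small $d\zeta(x)$ therefore makes $\NN(\nu,k)/\NN(\nu)$ non-real,
which implies \eqref{gen}. Lemma~\ref{L} and Theorem~\ref{T2} then provide the
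required solution.
\end{proof}

\end{document}
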